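\documentclass[11pt]{amsart}

\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate,microtype}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\title[The $K$-theory of configuration spaces]{The $K$-theory of configuration spaces of odd-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\longrightarrow}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

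\begin{document}

\begin{abstract}
B\"odigheimer, Cohen and Taylor proved that the homology with field coefficients of the unordered configuration spaces of an odd-dimensional manifold depends only on its dimension and Betti numbers. In this paper we carry out the corresponding calculation in complex $K$-theory. For an odd-dimensional spin$^c$ manifold with torsion-free $K$-theory, we determine the integral $K$-groups for every number of points. They are governed by the elementary divisors of the Adams operations, and are not determined by the cohomology ring. For an arbitrary orientable odd-dimensional manifold, we determine the mod $p$ $K$-groups at every odd prime.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a manifold is the interior of a compact smooth manifold with possibly empty boundary. We write $C_k(M)$ for the space of $k$-element subsets of a manifold $M$, and $M^+$ for the one-point compactification. For $M$ open and connected, McDuff \cite{McD} and Segal \cite{Se} proved that $H_i(C_k(M))$ is eventually independent of $k$. Kupers and Miller \cite{KM} showed that, in dimension at least $3$, Segal's range doubles once $2$ is inverted. They start from Cohen's calculation for $\R^n$ \cite{CLM} and carry it over to $M$ using compactly supported cohomology. In odd dimensions, the passage from $\R^n$ to $M$ is understood in all degrees \cite{BCT}.

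\begin{theorem}[B\"odigheimer--Cohen--Taylor]\label{bct}
Let $M$ be a manifold of odd dimension $n$ and let $\F$ be a field. Then $H_*(C_k(M);\F)$ is given by an explicit formula which involves only $k$, $n$ and the graded vector space $H_*(M;\F)$.
\end{theorem}

Far less is known for other homology theories, even for complex $K$-theory. McClure \cite{McC} computed the $K$-theory of extended powers, which corresponds to the limit $n=\infty$. Building on Mahowald and Thompson \cite{MT}, Langsetmo \cite{La} computed the mod $p$ $K$-theory of the iterated loop spaces of odd spheres, which corresponds to $M=\R^n$. More recently, Brantner, Hahn and Knudsen \cite{BHK} constructed a spectral sequence for the Morava $E$-theory of configuration spaces at a prime $p$, and evaluated it for $p$ points in Euclidean spaces and punctured surfaces.

We ask for the analogue of Theorem \ref{bct}: which invariants of $M$ determine $K_*(C_k(M))$ for all $k$, and by what formula? The answer has two ingredients. The first is the pair of groups
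\[
J_0=\coker\big(\psi^p \text{ on } \tK^0(M^+)_{(p)}\big),\qquad
J_1=\coker\big(\tfrac1p\psi^p \text{ on } \tK^0(\Sigma M^+)_{(p)}\big),
\]
where $\psi^p$ is the Adams operation and we assume that $\tK^*(M^+)$ has no $p$-torsion. They are finite, because the eigenvalues of $\psi^p$ are powers of $p$. The second ingredient consists of Cartan's elementary complexes \cite{Ca}:
\[
E_0(q,w)=\big(\Gamma[x]\otimes\Lambda[y],\ dy=qx\big),\qquad
E_1(q,w)=\big(\Z[x]\otimes\Lambda[y],\ dx=qy\big).
\]
Here $\Gamma$ denotes a divided power algebra, $x$ is even, $y$ is odd, and both have \emph{weight} $w$. The homology of $E_\epsilon(q,w)$ consists of $\Z$ in weight $0$ and, for each $m\geq1$, a copy of $\Z/qm$ of parity $\epsilon$ and weight $mw$.

\begin{theorem}\label{main}
Let $p$ be a prime and let $M$ be an orientable manifold of odd dimension, which is spin$^c$ if $p=2$. Suppose that $K_*(M)$ has no $p$-torsion, and write $J_\epsilon\cong\bigoplus_r\Z/p^{a(\epsilon,r)}$. After localizing at $p$, the $\Z/2$-graded group $K_*(C_k(M))$ is isomorphic to the weight $k$ part of
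\[
\Sym\big(K_0(M)\big)\otimes\Lambda\big(K_1(M)\big)\otimes
H_*\Big(\bigotimes_{\epsilon,r}\ \bigotimes_{i=1}^{a(\epsilon,r)}E_\epsilon\big(p^{a(\epsilon,r)+1-i},\,p^i\big)\Big),
\]
where $K_*(M)$ has weight $1$.
\end{theorem}

For a spin$^c$ manifold with torsion-free $K$-theory, this applies at every prime and so determines the integral groups. For example, $\R^3$ has $J_0=0$ and $J_1=\Z/p$ for all $p$, and therefore
\[
K_0(C_k(\R^3))\cong\Z,\qquad K_1(C_k(\R^3))\cong\Z/2\oplus\Z/3\oplus\cdots\oplus\Z/k.
\]

The order of $J_\epsilon$ is a determinant, so it depends only on the dimension and Betti numbers of $M$. Its isomorphism type depends on more, and the literal analogue of Theorem \ref{bct} is false. Consider the two linear $S^3$-bundles over $S^2$, which have isomorphic cohomology rings and isomorphic $K$-groups. At $p=2$ the trivial bundle has $J_1=\Z/2\oplus\Z/4$. Collapsing a section of the non-trivial bundle gives $\Sigma\mathbb{C}P^2$, so its $J_1$ is the cokernel of $\psi^2$ on $\tK^0(\mathbb{C}P^2)$, which is $\Z/8$. In both cases $J_1$ is the torsion subgroup of $K_1(C_2(M))$.

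If $K_*(M)$ has $p$-torsion, we need operations with finite coefficients. Recall that there is a natural operation $\theta$ on $K^0$ with $\psi^p(x)=x^p+p\theta(x)$. It has a canonical extension
\[
\theta_j\colon\tK^0(X;\Z/p^{j+1})\m\tK^0(X;\Z/p^j),\qquad j\geq0,
\]
which is additive when $X$ is a suspension. This is a form of McClure's operation $Q$; see Definition \ref{deftheta}. Define integers $\ell_j$ by
\[
p^{\ell_j}=\big|\ker(\theta_j\text{ for }X=\Sigma M^+)\big|\cdot\big|\coker(\theta_j\text{ for }X=\Sigma^2M^+)\big|.
\]

\begin{theorem}\label{modp}
Let $p$ be an odd prime, let $M$ be any orientable manifold of odd dimension, and put $b_\epsilon=\dim K_\epsilon(M;\Z/p)$. Then, with $s^2=1$,
\[
\sum_{k\geq0}\ \sum_{\epsilon=0,1}\dim K_\epsilon(C_k(M);\Z/p)\,s^\epsilon t^k
=\frac{(1+st)^{b_1}}{(1-t)^{b_0}}\ \prod_{j\geq1}\Big(\frac{1+st^{p^j}}{1-t^{p^j}}\Big)^{\ell_j-\ell_{j-1}}.
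\]
\end{theorem}

Both theorems have versions for even-dimensional manifolds of the form $M\times\R$ (Remark \ref{even}). We do not treat general even-dimensional manifolds, for which already the rational answer involves the cup product \cite{Kn}. When $K_*(M)$ has $p$-torsion we obtain only the mod $p$ groups, and only for odd $p$.

Our proof begins as Segal's does, by using Poincar\'e duality to pass to symmetric products. We then depart from \cite{Se,KM} and do not cut $M$ into cells, since that would lose the elementary divisors. Instead we treat all symmetric products together as a commutative algebra, a point of view taken by Randal-Williams in \cite{RW}. In $p$-adic $K$-theory this algebra has generators in weight $1$ and relations in weight $p$, and needs no further cells. In odd dimensions the relations are linear, and their matrix is that of the Adams operation.

Several ideas are borrowed. The appearance of Moore spectra for $M=\R^n$ goes back to \cite{MT,La}. The groups in Proposition \ref{moore} are contained in McClure's calculation, although we give a short direct proof. The link between $\theta$-rings and divided powers in Lemma \ref{basis} is familiar from \cite[\S2]{BS}. Proposition \ref{exact} adapts an exactness principle for Hopf algebras and their Dieudonn\'e modules, found in various forms in \cite{MS,Bo,Go}.

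\subsection{Organization}
Section \ref{secsym} reduces the problem to symmetric products and gives the presentation just described. Section \ref{secmoore} contains the calculation for Moore spectra, which takes the place of Cohen's calculation. We prove Theorem \ref{main} in Section \ref{secfree} and Theorem \ref{modp} in Section \ref{sectorsion}.

\section{Symmetric products and free algebras}\label{secsym}

Fix a prime $p$. All the groups we want to compute are finitely generated, so we may complete at $p$. From now on $K$ denotes $p$-complete complex $K$-theory. Modules over $K$ and constructions on them are implicitly $p$-completed, and homotopy groups are $\Z/2$-graded. A module is \emph{finite} if its homotopy is finitely generated over $\Z_p$. A finite module $N$ is a finite sum of copies of $K$, $\Sigma K$, $K/p^a$ and $\Sigma K/p^a$, and we write $N^\vee$ for its dual. For a finite pointed complex $X$, put $\Sym^k(X)=X^{\wedge k}/\Sigma_k$.

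\begin{lemma}\label{duality}
Let $M$ be an orientable manifold of odd dimension $n$, which is spin$^c$ if $p=2$. Then $K\wedge C_k(M)_+\simeq\big(K\wedge\Sym^k(\Sigma M^+)\big)^\vee$.
\end{lemma}

\begin{proof}
The space $\Sym^k(\Sigma M^+)$ is the one-point compactification of $(M\times\R)^k/\Sigma_k$. Let $\xi$ be the open subset where the $k$ points have distinct images in $M$. It is the total space of a vector bundle over $C_k(M)$.

The complement of $\xi$ maps to $M^k/\Sigma_k$, and each non-empty fiber is a product of spaces $\R^m/\Sigma_m\cong\R\times[0,\infty)^{m-1}$ with at least one $m\geq2$. These fibers have no compactly supported cohomology. By the Leray spectral sequence, neither does the complement. So the collapse $\Sym^k(\Sigma M^+)\to\xi^+$ is a cohomology isomorphism between finite complexes, and hence a stable equivalence.

The manifold $\xi$ has even dimension $k(n+1)$, so by Poincar\'e duality it remains to see that it is $K$-orientable. It is orientable because $M\times\R$ is orientable of even dimension, and this suffices for odd $p$. For $p=2$, let $S$ be the $\Z/2$-graded complex spinor bundle of $M\times\R$. The graded external tensor power $S^{\boxtimes k}$, with $\Sigma_k$ acting by the Koszul sign rule, is an equivariant bundle of irreducible graded Clifford modules. It descends to a spin$^c$ structure on $\xi$.
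\end{proof}

By an \emph{algebra} we mean an $E_\infty$-$K$-algebra $A=\bigoplus_{k\geq0}A_k$, graded by weight, with $A_0=K$ and each $A_k$ finite. Algebras form a pointed $\infty$-category with zero object $K$ and coproduct $\otimes$. The cofiber of $A\to B$ is $B\otimes_AK$, and the suspension of $A$ is $\Sigma A=K\otimes_AK$. We write $X\odot A$ for the tensor of $A$ with a finite pointed complex $X$, so that $S^1\odot A=\Sigma A$.

Let $T_w(N)$ be the free algebra on a finite module $N$ placed in weight $w$. Its part of weight $mw$ is $D_m(N)=(N^{\otimes m})_{h\Sigma_m}$. The functor $T_w$ preserves finite colimits. We use the following theorem from \cite{McC}; see \cite{Ho,BF} for this formulation.

\begin{theorem}[McClure]\label{free}
For $p$-complete $E_\infty$-$K$-algebras $B$, there is a natural operation $\theta$ on $\pi_0B$ such that $\psi(x)=x^p+p\theta(x)$ is a $\Z_p$-algebra homomorphism, $\theta(1)=0$, and
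\[
\theta(x+x')=\theta(x)+\theta(x')-\sum_{0<i<p}\tfrac1p\tbinom pi x^ix'^{p-i},\qquad
\theta(xx')=\psi(x)\theta(x')+\theta(x)x'^p.
\]
On $K^0(X)$, the map $\psi$ is the Adams operation $\psi^p$. The homotopy of $T_1(K)$ is even, and is the free $\theta$-ring
\[
\Z_p\{y\}=\Z_p[y,\theta y,\theta^2y,\ldots]
\]
on the generator $y$. The class $\theta^iy$ has weight $p^i$.
\end{theorem}

We let $\theta$ act on $\pi_1B$ through the inclusion $\pi_1B\subset\pi_0(B^{S^1})$. The Tor spectral sequence for $T_1(\Sigma K)=K\otimes_{T_1(K)}K$ is exterior on the suspensions of the $\theta^iy$, so it collapses and gives
\begin{equation}\label{odd}
\pi_*T_1(\Sigma K)=\Lambda[z,\theta z,\theta^2z,\ldots].
\end{equation}

The inclusion of generators $K\wedge X\to T_1(K\wedge X)$ is a reduced class $\iota\in\pi_0(T_1(K\wedge X)^X)$ of weight $1$. Then $\theta(\iota)$ is a reduced class of weight $p$, that is, a map
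\[
\alpha_X\colon K\wedge X\m D_p(K\wedge X).
\]

\begin{lemma}\label{presentation}
The sum $A(X)=\bigoplus_kK\wedge\Sym^k(X)$ is an algebra, and there is a cofiber sequence of algebras
\[
T_p(K\wedge X)\m T_1(K\wedge X)\m A(X)
\]
whose first map is $\alpha_X$ on generators. The sequence for $\Sigma X$ is the suspension of the sequence for $X$.
\end{lemma}

\begin{proof}
The wedge of the $\Sym^k(X)$ is a commutative monoid under smash product, so $A(X)$ is an algebra. On finite pointed sets, $A$ preserves coproducts and the zero object. It also commutes with geometric realization. Hence $A(X)\simeq X\odot K[t]$, where $K[t]=A(S^0)$ is the monoid algebra of $\mathbb N$.

The map $K[t]\to K$ sending $t$ to $1$ is an equivalence on each weight, and $\theta(1)=0$, so $\theta(t)=0$. Let $T_p(K)\to T_1(K)$ classify $\theta y$. We obtain a map $T_1(K)\otimes_{T_p(K)}K\to K[t]$ sending $y$ to $t$. By Theorem \ref{free} the source has homotopy $\Z_p[y]$, so this map is an equivalence. This proves the case $X=S^0$.

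Now apply $X\odot-$, which preserves cofibers and takes $T_w(K)$ to $T_w(K\wedge X)$. The unit map $T_1(K)\to T_1(K\wedge X)^X$ sends $y$ to $\iota$, and so sends $\theta y$ to $\theta(\iota)$. This identifies the first map.
\end{proof}

\section{$K$-theory of extended powers of Moore spectra}\label{secmoore}

In this section we compute the modules underlying $T_w(K/p^a)$ and $T_w(\Sigma K/p^a)$. Let $R=\Z_p\{y\}$, and define elements $\gamma_m$ of weight $m$ by
\[
f(\tau)=\sum_{m\geq0}\gamma_m\tau^m=\exp\Big(\sum_{i\geq0}\psi^i(y)\,\frac{\tau^{p^i}}{p^i}\Big).
\]
In this section $\psi^i$ is the $i$-fold iterate of $\psi$. We have $f^\psi(\tau^p)/f(\tau)^p=\exp(-py\tau)\in1+p\tau R[[\tau]]$, so the Dieudonn\'e--Dwork lemma shows that $\gamma_m\in R$. Taking the logarithmic derivative gives
\begin{equation}\label{newton}
m\gamma_m=\sum_{p^i\leq m}\psi^i(y)\,\gamma_{m-p^i}.
\end{equation}

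\begin{lemma}\label{basis}
Let $c\in p\Z_p$ and $y'=\psi(y)-cy^p$. Then $R$ is a free module over the free $\theta$-ring $\Z_p\{y'\}$, with basis $\gamma_0,\gamma_1,\ldots$. The same holds for any homogeneous elements congruent to the $\gamma_m$ modulo $p$.
\end{lemma}

\begin{proof}
Write $y_i=\theta^iy$ and $\bar R=R/(y',\theta y',\ldots)$, and let $v$ be the $p$-adic valuation. Make $\Q_p[t]$ a $\theta$-ring by setting $\psi(t)=ct^p$. The $\theta$-map $\rho\colon R\to\Q_p[t]$ with $\rho(y)=t$ kills $y'$, so it factors through $\bar R$. We will show that it identifies $\bar R$ with the divided power algebra $\Gamma=\bigoplus_m\Z_p\,t^m/m!$.

We have $\rho(y_i)=c_it^{p^i}$, where $c_0=1$ and $c_{i+1}=(c^{p^i}c_i-c_i^p)/p$. By induction $v(c_i)=-(p^i-1)/(p-1)$. So a monomial $\prod y_i^{e_i}$ of weight $m$ maps to $t^m$ times a number of valuation
\begin{equation}\label{valuation}
-\frac{m-\sum e_i}{p-1}.
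\end{equation}
This is smallest when the $e_i$ are the base $p$ digits of $m$, and it then equals $-v(m!)$. Hence $\rho(R)=\Gamma$.

The operation $\theta$ preserves decomposables and is $\Z_p$-linear modulo them, and $y'\equiv py_1$ modulo decomposables. Therefore $\theta^iy'=py_{i+1}+g_i(y_0,\ldots,y_i)$, with $g_i$ of weight $p^{i+1}$. By \eqref{valuation}, the images of $py_{i+1}$ and $y_i^p$ have equal valuation, and the image of every other monomial in $g_i$ has larger valuation. As $\rho(\theta^iy')=0$, the coefficient of $y_i^p$ in $g_i$ is a unit. It follows that $\bar R/p$ is spanned by the monomials with all $e_i<p$. There is one of these in each weight, so the surjection $\bar R\to\Gamma$ is an isomorphism.

Next, $\rho(f(\tau))=\exp(t\tau)\exp(h)$, where $h=\sum_{i\geq1}\psi^i(t)\tau^{p^i}/p^i$. The coefficients of $h$ lie in $p$ times the augmentation ideal of $\Gamma$. That ideal has divided powers, so $\exp(h)\equiv1$ modulo $p\Gamma$. Thus $\rho(\gamma_m)$ is a unit multiple of $t^m/m!$, and this remains true if $\gamma_m$ is changed modulo $p$.

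By induction on weight, these elements generate $R$ over $\Z_p\{y'\}$. The free $\Z_p\{y'\}$-module on them has Poincar\'e series $(1-t)^{-1}\prod_{i\geq1}(1-t^{p^i})^{-1}$, which is also that of $R$. So they form a basis.
\end{proof}

Let $\cE_\epsilon(q,w)$ be the graded module $K\oplus\bigoplus_{m\geq1}\Sigma^\epsilon K/qm$, with the $m$th summand in weight $mw$. Taking duals weight by weight interchanges $\cE_0(q,w)$ and $\cE_1(q,w)$.

\begin{proposition}\label{moore}
For $a\geq0$ and $\epsilon\in\{0,1\}$ there is an equivalence of graded modules
\[
T_w(\Sigma^\epsilon K/p^a)\simeq\bigotimes_{i=0}^{a-1}\cE_\epsilon(p^{a-i},p^iw).
\]
\end{proposition}

\begin{proof}
Homotopy orbits and homotopy fixed points of finite groups agree $K(1)$-locally \cite{HS}, so $D_m(N)^\vee\simeq D_m(N^\vee)$ for finite $N$. This reduces us to $\epsilon=0$. We may also take $w=1$. The case $a=0$ is trivial, so by induction it suffices to prove, for $a\geq1$, that
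\[
T_1(K/p^a)\simeq\cE_0(p^a,1)\otimes T',\qquad\text{where } T'=T_p(K/p^{a-1}).
\]

Put $u=p^ay$. Then $T_1(K/p^a)$ is the cofiber of the algebra map $T_1(K)\to T_1(K)$ classifying $u$. As a module over the source of this map, $K$ is the cofiber of multiplication by the generator on $K[t]=T_1(K)\otimes_{T_p(K)}K$. After base change, $T_1(K/p^a)$ is the cofiber of the module map given by multiplication by $u$ on
\[
B=T_1(K)\otimes_{T_p(K)}K,
\]
where now $T_p(K)\to T_1(K)$ classifies $\theta(u)$.

We have $\theta(u)=p^{a-1}y'$ with $y'=\psi(y)-p^{a(p-1)}y^p$. Consequently $B\simeq T_1(K)\otimes_{T_p(K)}T'$, formed along the map classifying $y'$. By Lemma \ref{basis}, $B$ is a free $T'$-module. One basis consists of the $\gamma_m$. A second consists of the elements
\[
\gamma'_{m-1}=\sum_{p^i\leq m}u^{p^i-1}\gamma_{m-p^i},\qquad m\geq1,
\]
since $\gamma'_{m-1}\equiv\gamma_{m-1}$ modulo $p$.

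In $\pi_0B$ we have $\theta(u)=0$, and hence $p^a\psi^i(y)=\psi^i(u)=u^{p^i}$. Multiplying \eqref{newton} by $p^a$ now gives
\[
u\,\gamma'_{m-1}=p^am\,\gamma_m.
\]
A map out of a free $T'$-module is determined up to homotopy by its values on a basis. So the cofiber of $u$ is $T'\oplus\bigoplus_{m\geq1}T'/p^am$, with the $m$th summand shifted by weight $m$. This is $\cE_0(p^a,1)\otimes T'$.
\end{proof}

\section{Configurations in a manifold with torsion-free $K$-theory}\label{secfree}

In this section we prove Theorem \ref{main}. The main point is that for a suspension, the relations in Lemma \ref{presentation} can be diagonalized. For a finite pointed complex $Y$ with $\tK^*(Y)$ torsion-free, define $J_0$ and $J_1$ as in the introduction, with $Y$ in place of $M^+$.

\begin{proposition}\label{splitting}
Let $Y$ be a finite pointed complex with $\tK^*(Y)$ torsion-free, and let $Z$ be the finite module with $\pi_0Z\cong J_1$ and $\pi_1Z\cong J_0$. Then there is an equivalence of graded modules
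\[
A(\Sigma Y)\simeq F\otimes T_p(Z).
\]
Here $F$ is free, with homotopy isomorphic to $\Sym(\tK^0(\Sigma Y))\otimes\Lambda(\tK^0(Y))$, where both groups have weight $1$ and the second is regarded as odd.
\end{proposition}

\begin{proof}
Let $N=K\wedge\Sigma Y$. Choose bases $e_i$ of $\tK^0(\Sigma Y)=[N,K]$ and $f_j$ of $\tK^0(Y)=[N,\Sigma K]$. They identify $N$ with a sum of copies of $K$ and $\Sigma K$. Let $y_i\in\pi_0N$ and $z_j\in\pi_1N$ be the dual bases. With $B=T_1(N)$, the tautological class is
\[
\iota=\sum_iy_ie_i+\sum_jz_jf_j\in\widetilde B^0(\Sigma Y),
\]
where $z_jf_j$ is the external product of $z_j\in\widetilde B^0(S^1)$ with $f_j$.

Products of reduced classes on a suspension vanish. So $\theta$ is additive on $\widetilde B^0(\Sigma Y)$, we have $e_i^p=0$, and $z_j^p=0$ in $\widetilde B^0(S^1)$. The product formula in Theorem \ref{free} then gives
\[
\alpha_{\Sigma Y}=\theta(\iota)=\sum_i\psi(y_i)\,\theta(e_i)+\sum_j\theta(z_j)\,\psi(f_j).
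\]
Thus $\alpha_{\Sigma Y}=\lambda\circ\phi$, where
\[
\phi=\sum_iy_i\,\theta(e_i)+\sum_jz_j\,\psi(f_j)\colon N\m N,
\]
and $\lambda\colon N\to D_p(N)$ sends $y_i$ to $\psi(y_i)$ and $z_j$ to $\theta(z_j)$. The map $\phi$ is block diagonal. Its blocks are the transposes of $\theta=\frac1p\psi^p$ on $\tK^0(\Sigma Y)$ and of $\psi^p$ on $\tK^0(Y)$. By the Smith normal form, its cofiber is $Z$.

Lemma \ref{presentation} now gives
\[
A(\Sigma Y)\simeq T_1(N)\otimes_{T_p(N)}T_p(Z),
\]
where $T_p(N)\to T_1(N)$ is induced by $\lambda$. This last map is a tensor product of one map for each $y_i$ and one for each $z_j$. By Lemma \ref{basis} with $c=0$, and by \eqref{odd}, it makes $T_1(N)$ a free $T_p(N)$-module. A basis is given by the products $\prod_i\gamma_{m_i}(y_i)\prod_jz_j^{\delta_j}$ with $m_i\geq0$ and $\delta_j\in\{0,1\}$. Take $F$ to be the free module on these products.
\end{proof}

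\begin{proof}[Proof of Theorem \ref{main}]
Take $Y=M^+$. Lemma \ref{duality} with $k=1$ gives $K_0(M)\cong\tK^0(\Sigma Y)$ and $K_1(M)\cong\tK^0(Y)$, so Proposition \ref{splitting} applies. The module $Z$ is the sum of the $\Sigma^{1-\epsilon}K/p^{a(\epsilon,r)}$, and $T_p$ takes sums to tensor products. Apply Proposition \ref{moore} with $w=p$ and dualize. By Lemma \ref{duality} we obtain
\[
\bigoplus_kK\wedge C_k(M)_+\simeq F^\vee\otimes\bigotimes_{\epsilon,r}\ \bigotimes_{i=1}^{a(\epsilon,r)}\cE_\epsilon\big(p^{a(\epsilon,r)+1-i},p^i\big).
\]
It remains to take homotopy groups. Since $\pi_1(K/p^a)=0$, multiplication by $p^a$ is null on $K/p^a$. Hence $K/p^a\otimes K/p^b\simeq K/p^a\oplus\Sigma K/p^a$ for $a\leq b$, also when $p=2$. This is the same rule as for derived tensor products of cyclic groups. So the homotopy of a tensor product of modules $\cE_\epsilon$ is the $p$-completed homology of the corresponding tensor product of complexes $E_\epsilon$.
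\end{proof}

\section{Configurations in an arbitrary orientable manifold}\label{sectorsion}

In this section $p$ is odd, and we prove Theorem \ref{modp}. In the presence of torsion there is no Smith normal form. We will instead read off the mod $p$ Betti numbers from a sequence of finite groups, and compute these groups by an exact sequence.

The module $K/p$ has a homotopy associative and commutative product \cite[V.4]{EKMM}. So for an algebra $A$, the sum $H(A)=\bigoplus_k\pi_*(A_k/p)$ is a graded-commutative $\F_p$-algebra, and $H(A\otimes B)=H(A)\otimes H(B)$. A suspension $\Sigma A$ is a cogroup object, so $H(\Sigma A)$ is a Hopf algebra.

All our Hopf algebras are graded by weight and parity, are connected and of finite type with respect to weight, and are commutative with signs given by parity. We use the following facts from \cite[\S\S4, 6, 7]{MM}, whose proofs apply with weight in place of degree.
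\begin{enumerate}[(i)]
\item As an algebra, a Hopf algebra is a tensor product of algebras $\Lambda[x]$ with $x$ odd, and $\F_p[x]$ or $\F_p[x]/x^{p^c}$ with $x$ even.
\item A Hopf algebra is free over each Hopf subalgebra.
\item A decomposable primitive lies in the Hopf subalgebra of $p$th powers.
\item Cocommutative Hopf algebras form an abelian category. Each is the tensor product of an even Hopf algebra and an exterior algebra on odd primitives.
\item An even, primitively generated Hopf algebra is the restricted enveloping algebra of its primitives.
\end{enumerate}
By (i), the Poincar\'e series of a Hopf algebra $H$ has the form
\begin{equation}\label{series}
\prod_{w\geq1}(1+st^w)^{e(w)}\Big(\frac{1-t^{pw}}{1-t^w}\Big)^{\ell(w)}.
\end{equation}
Here $e(w)$ counts the odd generators of weight $w$, and $\ell(w)$ counts the non-zero elements $x^{p^i}$ of weight $w$ with $x$ an even generator and $i\geq0$. The series determines these numbers, by induction on $w$. By (ii), they are therefore additive in short exact sequences.

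Call $H$ \emph{typical} if it is generated in weights that are powers of $p$. Equivalently, $e(w)=\ell(w)=0$ for all other $w$. So typicality depends only on the Poincar\'e series, and it passes to Hopf subalgebras and quotients. Let $G_j(H)$ be the group, under convolution, of graded algebra maps
\[
H\m\F_p[t]/(t^{p^j+1}),
\]
where $t$ is even of weight $1$. We abbreviate $G_j(H(A))$ to $G_j(A)$.

\begin{lemma}\label{typical}
Let $H$ be typical. Then $H$ is cocommutative and $G_j(H)$ has order $p^{\ell(p^j)}$. For each Hopf subalgebra $H'\subset H$, the restriction $G_j(H)\to G_j(H')$ is onto.
\end{lemma}

\begin{proof}
An even generator $x$ of weight $p^i$ can be sent to a non-zero multiple of $t^{p^i}$ exactly when $i\leq j$ and $x^{p^{j-i}}\neq0$. This gives the order. The kernel of the restriction is $G_j(H\otimes_{H'}\F_p)$, so surjectivity follows from the additivity of $\ell$.

By (iii), a non-zero primitive of $H$ is indecomposable in the Hopf subalgebra of $p^i$th powers for some $i\geq0$. Its weight is thus a power of $p$. So both the generators and the primitives of the dual $H^*$ have weights that are powers of $p$. If $H^*$ were not commutative, a non-zero commutator of two generators of least total weight would be primitive. Its weight is even, and so is not a power of $p$.
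\end{proof}

\begin{proposition}\label{exact}
Let $A\to B\to C$ be a cofiber sequence of algebras, and suppose that $H(\Sigma A)$ and $H(\Sigma B)$ are typical. Then $H(\Sigma C)$ is typical, and
\[
G_j(\Sigma C)\m G_j(\Sigma B)\m G_j(\Sigma A)
\]
is exact for every $j$.
\end{proposition}

\begin{proof}
Let $L$ and $Q$ be the kernel and cokernel of the map of Hopf algebras $H(\Sigma A)\to H(\Sigma B)$, and let $Q^{\rm ev}$ be the even factor of $Q$. All three are typical. The kernel of $G_j(\Sigma B)\to G_j(\Sigma A)$ is $G_j(Q)=G_j(Q^{\rm ev})$. By Lemma \ref{typical}, it suffices to show that $H(\Sigma C)$ is typical and that $Q^{\rm ev}\to H(\Sigma C)$ is injective.

The bar construction for $\Sigma C=\Sigma B\otimes_{\Sigma A}K$ is the suspension of a simplicial algebra. It gives a spectral sequence of Hopf algebras, finite in each weight,
\[
E^2={\rm Tor}^{H(\Sigma A)}\big(H(\Sigma B),\F_p\big)\cong Q\otimes{\rm Tor}^L(\F_p,\F_p)\ \Longrightarrow\ H(\Sigma C).
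\]
The isomorphism follows from (ii) by change of rings. It respects coproducts, because it is the product of the natural maps from the two factors. By (i), ${\rm Tor}^L(\F_p,\F_p)$ is an exterior algebra on odd classes of filtration $1$, tensored with a divided power algebra on even classes of filtration $1$ or $2$. Here parity means total parity. The weights of these classes are powers of $p$, and so they are primitive.

We work with the dual spectral sequence, in which $d_r$ raises filtration by $r$ and changes parity. It begins with
\[
E_2=D\otimes\Lambda[U]\otimes\F_p[V].
\]
Here $D=(Q^{\rm ev})^*$ has filtration $0$, the space $U$ consists of odd primitives of filtration $0$ or $1$, and $V$ consists of even primitives of filtration $1$ or $2$. We claim that for all $r\geq2$,
\[
E_r=D\otimes\Lambda[U_r]\otimes P_r,
\]
where $U_r\subset U$, and $P_r$ is the quotient of $\F_p[V]$ by an ideal generated by primitives of filtration at most $r$.

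Assume this for $r$. Every primitive of $E_r$ of filtration at least $2$ lies in $P_r$, and so is even. If $d_r$ were non-zero on the even Hopf subalgebra $D\otimes P_r$, a non-zero value of least weight would be an odd primitive of filtration at least $2$. Hence $d_r$ vanishes on $D\otimes P_r$.

Let $\Pi^\sigma$ be the space of primitives of $P_r$ of filtration $\sigma$. In $\F_p[V]$, the $p$th power map is a bijection from the primitives of filtration $\sigma$ to those of filtration $p\sigma$. By (v) and the bound on the relations, $\Pi^\sigma\to\Pi^{p\sigma}$ is still bijective for $\sigma\geq r$.

Now $d_r$ maps $U_r$ to $\Pi^r\oplus\Pi^{r+1}$. Let $U_{r+1}$ be its kernel, and choose a homogeneous basis of a complement. The images of this basis, together with all their iterated $p$th powers, are linearly independent. This follows from the bijectivity just noted and the fact that $(r+1)/r$ is not a power of $p$. By (v) the images generate a polynomial Hopf subalgebra of $P_r$, and by (ii) they form a regular sequence. Therefore
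\[
E_{r+1}=D\otimes\Lambda[U_{r+1}]\otimes P_r/(d_rU_r),
\]
which proves the claim.

It follows that $E_\infty$ has the Poincar\'e series of a typical Hopf algebra, so $H(\Sigma C)$ is typical. Moreover $D$ survives, which says that the edge map is injective on $Q^{\rm ev}$.
\end{proof}

Every map of finite modules is a suspension, and every finite module is the cofiber of a map between free ones. So Theorem \ref{free}, \eqref{odd} and Proposition \ref{exact} show that $H(T_1(N))$ and $H(T_p(N))$ are typical for all finite $N$. They also show that the additive functor $N\mapsto G_j(T_1(N))$ takes cofiber sequences to exact sequences. We now identify this functor.

\begin{lemma}\label{represent}
For finite modules $N$ there are natural isomorphisms
\[
G_j(T_1(N))\cong[N,K/p^{j+1}],\qquad G_j(T_p(N))\cong[N,K/p^j].
\]
Up to homotopy there is a unique map $\mu_j\colon D_p(K/p^{j+1})\to K/p^j$ whose restriction to $D_p(K)$ is the multiplication $D_p(K)\to K$ reduced modulo $p^j$. If $T_p(N')\to T_1(N)$ is given on generators by $\alpha\colon N'\to D_p(N)$, then the induced map on $G_j$ is $x\mapsto\mu_j\circ D_p(x)\circ\alpha$.
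\end{lemma}

\begin{proof}
By Lemma \ref{typical}, $G_j(T_1(\Sigma K))$ is trivial and $G_j(T_1(K))$ has order $p^{j+1}$. Let $g_j\in G_j(T_1(K))$ be the reduction of the $\theta$-map $\Z_p\{y\}\to\Z_p[t]$ with $y\mapsto t$, where $\theta(t)=0$. Its $m$th multiple sends $\theta^iy$ to $\theta^i(mt)=\theta^i(m)t^{p^i}$. On non-zero multiples of $p$, the operation $\theta(m)=(m-m^p)/p$ lowers the valuation by exactly one. So $\theta^j(p^j)$ is a unit, and $p^jg_j\neq0$. Thus $G_j(T_1(K))$ is cyclic, generated by $g_j$.

By exactness, $g_j$ extends to an element $u_j\in G_j(T_1(K/p^{j+1}))$. Pulling back $u_j$ defines a natural map $[N,K/p^{j+1}]\to G_j(T_1(N))$. It is bijective for $N=K$ and $N=\Sigma K$, and so for all finite $N$ by the five lemma. The second isomorphism follows because $G_j(T_p(N))=G_{j-1}(T_1(N))$ for $j\geq1$, while both sides are trivial for $j=0$.

Define $\mu_j$ to be the pullback of $u_j$ along the tautological map $T_p(D_p(K/p^{j+1}))\to T_1(K/p^{j+1})$. The formula for the induced map then holds by naturality. The module $D_p(K)$ is free on $y^p$ and $\theta y$. For $j\geq1$, the pullbacks of $g_j$ along the maps classifying these two elements are $g_{j-1}$ and $0$. So $\mu_j$ sends $y^p$ to $1$ and $\theta y$ to $0$, as does the multiplication of $K$.

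For uniqueness, the cofiber of $D_p(K)\to D_p(K/p^{j+1})$ has a filtration with quotients $D_{p-i}(K)\otimes D_i(\Sigma K)$ for $1\leq i\leq p$. By \eqref{odd}, each of these is $0$ or $\Sigma K$. Since $[\Sigma K,K/p^j]=0$, restriction to $D_p(K)$ is injective.
\end{proof}

\begin{definition}\label{deftheta}
For $x\in\tK^0(X;\Z/p^{j+1})=[K\wedge X,K/p^{j+1}]$, let
\[
\theta_j(x)=\mu_j\circ D_p(x)\circ\alpha_X\in\tK^0(X;\Z/p^j).
\]
\end{definition}

If $x$ is the reduction of an integral class $\tilde x$, then $\theta_j(x)$ is the reduction of $\theta(\tilde x)$, by the definitions of $\mu_j$ and $\alpha_X$. If $X$ is a suspension, Lemmas \ref{presentation} and \ref{represent} show that $\theta_j$ is induced by a map of Hopf algebras, so it is additive.

\begin{proof}[Proof of Theorem \ref{modp}]
Let $X=\Sigma M^+$. By Lemma \ref{duality}, the series to be computed is the Poincar\'e series of $H(A(X))$. Extend the cofiber sequence of Lemma \ref{presentation} for $M^+$ two steps to the right, and suspend it. This gives
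\[
T_p(K\wedge X)\to T_1(K\wedge X)\to A(X)\to T_p(K\wedge\Sigma X)\to T_1(K\wedge\Sigma X).
\]
The first map is given by $\alpha_X$, and the last by $\alpha_{\Sigma X}$ up to sign. Applied to the first three terms, Proposition \ref{exact} shows that $H(A(X))$ is typical. It therefore applies to any three consecutive terms. With Lemma \ref{represent}, we get a short exact sequence
\[
0\m\coker(\theta_j\text{ for }\Sigma X)\m G_j(A(X))\m\ker(\theta_j\text{ for }X)\m0.
\]
By Lemma \ref{typical}, $H(A(X))$ has $\ell(p^j)=\ell_j$. Putting $\ell_{-1}=0$, the series \eqref{series} becomes
\[
\prod_{j\geq0}\frac{(1+st^{p^j})^{e(p^j)}}{(1-t^{p^j})^{\ell_j-\ell_{j-1}}}.
\]
Weight $1$ gives $\ell_0=b_0$ and $e(1)=b_1$. At $s=-1$ the series records the reduced Euler characteristics of the $\Sym^k(X)$, so it equals $(1-t)^{b_1-b_0}$ by Macdonald's formula \cite{Mac}. This forces $e(p^j)=\ell_j-\ell_{j-1}$ for all $j\geq1$.
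\end{proof}

Two further consequences of the proofs are worth recording.

\begin{remark}
For a given $M$ of dimension $n$, only finitely many primes see more than the Betti numbers. Suppose that $H_*(M;\Z)$ has no $p$-torsion and $n\leq2p-3$, and let $r$ be a primitive root modulo $p$. The eigenvalues of the Adams operation $\psi^r$ on the skeletal filtration quotients of $\tK^0(M^+)$ are then distinct modulo $p$, and likewise for $\Sigma M^+$. So these groups split into eigenspaces, on which $\psi^p$ acts by scalars. Hence
\[
J_\epsilon\cong\bigoplus_iH_c^{2i+\epsilon}(M;\Z)\otimes\Z/p^i.
\]
\end{remark}

\begin{remark}\label{even}
Let $p$ be any prime and $M$ be as in Lemma \ref{duality}, and consider the even-dimensional manifold $W=M\times\R$. The argument of that lemma shows that $C_k(W)$ is $K$-orientable, so $K\wedge C_k(W)_+$ is dual to $K\wedge C_k(W)^+$. The argument of Lemma \ref{presentation} identifies $\bigoplus_kK\wedge C_k(W)^+$ with $W^+\odot(K[t]/t^2)$; compare \cite{RW}.

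Now $\Sigma(K[t]/t^2)$ is the cofiber of $\Sigma K[t^2]\to\Sigma K[t]$. This map of algebras is null, because its target is concentrated in weights at most $1$ and its source vanishes in weight $1$. Applying $M^+\odot-$ gives
\[
\bigoplus_kK\wedge C_k(W)^+\simeq A(\Sigma M^+)\otimes A(\Sigma^2M^+),
\]
with the weights of the second factor doubled. Sections \ref{secfree} and \ref{sectorsion} compute both factors, under the respective hypotheses. For example, for $k\geq2$ we find
\[
K_0(C_k(\R^2))\cong\Z\oplus\bigoplus_{2\leq j\leq k/2}\Z/j,\qquad
K_1(C_k(\R^2))\cong\Z\oplus\bigoplus_{2\leq j\leq k/2-1}\Z/j.
\]
\end{remark}

\end{document}
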